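\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\uo}[1]{#1_{uo}^\sim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}

\title[Linear invariance of the uo-dual]{Linear invariance of the uo-dual and uniqueness of preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of the uo-dual shows that an order continuous predual of a Banach
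lattice is unique up to lattice isomorphism. This paper treats the
corresponding problem for linear isomorphisms. We prove that two Banach spaces
with shrinking unconditional bases are isomorphic whenever their duals are.
The same holds for subspaces of spaces with unconditional bases, provided that
the duals are separable and have the approximation property. We also prove that
isomorphic separable order continuous Banach lattices with separating uo-duals
have isomorphic uo-duals, provided that one of them has enough bounded averaging
operators. As an application, a separable order continuous lattice that is
atomic, or rearrangement invariant on $[0,1]$, is the only order continuous
predual of its dual up to linear isomorphism if and only if that dual is
separable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach lattice. A net $(x_\alpha)$ in $X$ is \emph{uo-null} if
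$\abs{x_\alpha}\wedge y$ order converges to $0$ for every $y\in X_+$. The
\emph{uo-dual} $\uo{X}$ consists of the linear functionals that tend to $0$
along all norm bounded uo-null nets. It was introduced by Gao, Leung and Xanthos
\cite{GLX} in their work on dual representations of convex functionals. They
proved the following.

\begin{theorem}[{\cite[Theorem~2.3 and Proposition~2.6]{GLX}}]\label{glx}
The uo-dual of a Banach lattice $X$ is the order continuous part of the order
continuous dual $X_n^\sim$. If $Y$ is an order continuous Banach lattice, then
$\uo{(Y^*)}=Y$. In particular, order continuous Banach lattices with lattice
isomorphic duals are lattice isomorphic.
\end{theorem}

We ask whether the Banach space structure alone determines the uo-dual, and
with it the order continuous predual. In what follows, ``isomorphic'' and the
symbol $\cong$ always refer to linear isomorphisms. The question is already of
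interest for atomic lattices. If $X$ is ordered by an unconditional basis
$(x_n)$, then $\uo{X}$ is the closed span $[x_n^*]$ of the biorthogonal
functionals. Is $[x_n^*]$, up to isomorphism, independent of the basis? In
particular, must two spaces with shrinking unconditional bases be isomorphic if
their duals are?

Theorem~\ref{glx} does not answer this, since one Banach space may carry many
lattice structures, and an isomorphism between duals need not be weak$^*$
continuous. Indeed, uncountably many non-isomorphic Banach lattices $C(K)$ have
dual $\ell^1$ \cite{BP}. The answer is positive, for trivial reasons, if the
dual is reflexive or has a unique unconditional basis up to permutation; see
\cite{BCLT,CK} for spaces of the latter kind. The closest earlier results that
we know of concern $\ell^1$. An isomorphic predual of $\ell^1$ is isomorphic to
$c_0$ if it embeds into $c_0$, by Johnson and Zippin \cite{JZ}, and more
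generally if it embeds into a space with an unconditional basis, by Rosenthal
\cite{R}. We show that this rigidity does not depend on the special properties
of $\ell^1$.

\medskip

In \S 2, we answer both questions on bases positively. For $1$-unconditional
bases, even the Banach-Mazur distance is preserved (Theorem~\ref{ufdd}). It
follows that uniqueness of the unconditional basis up to permutation is a
self-dual property. In \S 3, we introduce an operator version (U) of
Pe\l czy\'nski's property (u) and prove the main result, Theorem~\ref{main}. It
implies that \emph{a separable Banach space has, up to isomorphism, at most one
predual with property} (U). In \S 4, we verify (U) in concrete cases. We deduce
that the uo-dual is a linear invariant for a class of function spaces that
includes the rearrangement invariant ones (Theorem~\ref{uo-inv}). We also deduce
that \emph{two subspaces of spaces with unconditional bases are isomorphic
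whenever their duals are isomorphic, separable and have the approximation
property} (Theorem~\ref{subspaces}). The approximation property cannot be
omitted here. Finally, we determine which atomic or rearrangement invariant
lattices are unique as order continuous preduals (Theorem~\ref{iff}). The case
of two lattices, neither of which has (U), is left open.

\medskip

Scalars are real and operators are bounded. Our references for Banach spaces and
lattices are \cite{LT1,LT2}. A series $\sum x_k$ is \emph{weakly unconditionally
Cauchy} (wuC) if the sums $\sum_{k\le n}t_kx_k$ with $\abs{t_k}\le1$ are
uniformly bounded. A separable dual space does not contain $c_0$, so every wuC
series in it converges unconditionally. A separable order continuous Banach
lattice $E$ can be represented as a K\"othe function space over a
$\sigma$-finite measure space $(\Omega,\mu)$, and $E^*$ is then its K\"othe dual
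(\cite[Section~1.b]{LT2}).

A \emph{convex blocking} of a series $\sum x_n$ with partial sums $s_n$ is a
series $\sum x_k'$ whose $k$th partial sum is a convex combination of
$\{s_n:n\in I_k\}$, where $I_1<I_2<\cdots$ are finite intervals of integers.
Thus $x_k'$ is a finite sum $\sum_n\lambda_{k,n}x_n$, where $\lambda_{k,n}\ge0$,
$\sum_k\lambda_{k,n}=1$, and for each $n$ at most two of the $\lambda_{k,n}$ are
nonzero. Convex blocking preserves the sum and preserves unconditional
convergence. Mazur's Theorem, applied in finite products, gives the following
fact.
\begin{itemize}
\item[(M)] \emph{Any sequence of weakly convergent series has convex blockings,
with common coefficients $\lambda_{k,n}$, such that the $k$th term of the $i$th
blocked series has norm at most $4^{-k}$ whenever $i<k$.}
\end{itemize}

\section{Spaces with unconditional bases}\label{bases}

\begin{definition}
A \emph{pair} is a separable Banach space $E$ together with a closed subspace
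$E^\flat$ of $E^*$ that separates points of $E$. For pairs $E$ and $F$, let
$\cC(E,F)$ be the space of operators $T:E\to F$ such that
$T^*F^\flat\subset E^\flat$. We say that $E$ and $F$ are \emph{isomorphic as
pairs} if there is an isomorphism $T\in\cC(E,F)$ with $T^{-1}\in\cC(F,E)$.
\end{definition}

The class $\cC$ is norm closed and stable under composition. We write $\cC(E)$
for $\cC(E,E)$, and $\cL(E)$ for the space of all operators on $E$. If $E$ and
$F$ are isomorphic as pairs, then $E^\flat\cong F^\flat$.

A \emph{$1$-UFDD} of a space $G$ is a finite-dimensional decomposition for which
all changes of signs of the blocks are isometries. Zero blocks are allowed. If
$(P_m)$ are the partial sum projections, we make $G$ into a pair by letting
$G^\flat$ be the closure of $\bigcup_mP_m^*G^*$. Then $G^\flat$ again has a
$1$-UFDD, and $(G^\flat)^\flat=G$ isometrically. The $\ell^1$-sum of two such
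spaces is decomposed by adding the corresponding blocks.

The next lemma underlies all our results. Its proof combines the blocking
technique of \cite{JZ} and the diagonal argument of
\cite[Proposition~1.c.8]{LT1} with conjugation by exponential weights, a device
familiar from the study of band matrices.

\begin{lemma}\label{weights}
Let $G$ have a $1$-UFDD and let $\cA\subset\cL(G)$ be countable. There are
linear contractions $\Lambda_n:\cL(G)\to\cC(G)$ such that
\begin{enumerate}
\item $\norm{\Lambda_n(ST)-\Lambda_n(S)\Lambda_n(T)}\to0$ for all $S,T\in\cA$,
\item $\norm{\Lambda_n(T)-T}\to0$ for all $T\in\cA\cap\cC(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to take $\cA$ finite and to find one contraction $\Lambda$ that
makes the norms in (1) and (2) as small as we please. Fix $m$. As $P_m$ has
finite rank, $\norm{(I-P_l)TP_m}\to0$ as $l\to\infty$, for every $T$. If
$T\in\cC(G)$, then also
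$\norm{P_mT(I-P_l)}=\norm{(I-P_l^*)T^*P_m^*}\to0$. Given $\delta>0$, we can
therefore choose $0=m_0<m_1<\cdots$ so that, with
$\Pi_i=P_{m_i}-P_{m_{i-1}}$,
\begin{align*}
\norm{(I-P_{m_{i+1}})T\Pi_i}&\le2^{-i}\delta\quad\text{for }T\in\cA,\\
\norm{\Pi_iT(I-P_{m_{i+1}})}&\le2^{-i}\delta\quad\text{for }T\in\cA\cap\cC(G).
\end{align*}
Subtracting these operators changes each $T\in\cA$ by at most $2\delta$. Since
$\Lambda$ will be a contraction and $\delta$ is arbitrary, we may assume that
$\Pi_iT\Pi_j=0$ when $T\in\cA$ and $j-i<-1$, and also when
$T\in\cA\cap\cC(G)$ and $j-i>1$.

For $T\in\cL(G)$ and $d\in\mathbb Z$, let $T^{(d)}=\sum_{j-i=d}\Pi_iT\Pi_j$.
If $(\ep_i)_{i\in\mathbb Z}$ are independent symmetric signs, then $T^{(d)}$ is
the pointwise expectation of $(\sum_i\ep_i\Pi_i)T(\sum_j\ep_{j-d}\Pi_j)$. Hence
$\norm{T^{(d)}}\le\norm T$. Clearly, $T^{(d)}\in\cC(G)$. For $0<r<1$, put
\[\Lambda(T)=\sum_{d\in\mathbb Z}r^{\abs d}T^{(d)}\in\cC(G).\]
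If $(\eta_i)$ are independent signs with mean $r$, then comparison of matrix
entries shows that
\begin{equation}\label{markov}
\Lambda(T)=\mathbb E(MTM),\quad\text{where }M=\sum_i\eta_1\cdots\eta_i\,\Pi_i.
\end{equation}
Thus $\Lambda$ is a contraction.

If $T$ is a member of $\cA$ or a product of two members, then $T^{(d)}=0$ for
$d<-2$. So we may define $\Lambda'(T)=\sum_{d\ge-2}r^dT^{(d)}$, and
\[\norm{\Lambda'(T)-\Lambda(T)}\le(r^{-1}-r+r^{-2}-r^2)\norm T.\]
The $(i,j)$ entry of $\Lambda'(T)$ is $r^{j-i}\Pi_iT\Pi_j$, and every column has
finitely many nonzero entries. Matrix multiplication gives
$\Lambda'(ST)=\Lambda'(S)\Lambda'(T)$ for $S,T\in\cA$. Finally,
$\norm{\Lambda(T)-T}\le2(1-r)\norm T$ for $T\in\cA\cap\cC(G)$. It remains to
take $r$ close to $1$.
\end{proof}

We denote the Banach-Mazur distance by $d$, with $d=\infty$ for non-isomorphic
spaces.

\begin{theorem}\label{ufdd}
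Let $X$ and $Y$ have $1$-UFDDs. If $X\cong Y$, then $X$ and $Y$ are isomorphic
as pairs. In all cases, $d(X,Y)=d(X^\flat,Y^\flat)$.
\end{theorem}

\begin{proof}
Let $T:X\to Y$ be an isomorphism with inverse $S$. Extend $T$ and $S$ by zero to
$G=X\oplus Y$ and apply Lemma~\ref{weights} to $\{S,T\}$. By \eqref{markov},
$T_n=\Lambda_n(T)$ and $S_n=\Lambda_n(S)$ are again operators from $X$ to $Y$
and from $Y$ to $X$, respectively, and $\Lambda_n$ fixes the projections of $G$
onto $X$ and $Y$. Hence $S_nT_n\to I_X$ and $T_nS_n\to I_Y$ in norm. For large
$n$, the operator $T_n\in\cC(X,Y)$ is thus invertible, and
$T_n^{-1}=(S_nT_n)^{-1}S_n$ belongs to $\cC(Y,X)$ by the Neumann series.
Moreover, $\limsup_n\norm{T_n}\norm{T_n^{-1}}\le\norm T\norm S$. This proves the
first assertion and the inequality $d(X^\flat,Y^\flat)\le d(X,Y)$. Applying the
inequality to $X^\flat$ and $Y^\flat$ gives its reverse.
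\end{proof}

An unconditional basis becomes $1$-unconditional after renorming, so we obtain
the following.

\begin{corollary}\label{shrinking}
Let $X$ and $Y$ have unconditional bases $(x_n)$ and $(y_n)$. Then $X\cong Y$
iff $[x_n^*]\cong[y_n^*]$. If the bases are shrinking, then $X\cong Y$ iff
$X^*\cong Y^*$.
\end{corollary}

\begin{corollary}\label{utap}
Let $(x_n)$ be a normalized unconditional basis of $X$. Then $X$ has a unique
normalized unconditional basis, up to equivalence and permutation, iff $[x_n^*]$
does.
\end{corollary}

\begin{proof}
Suppose that $X$ has this property, and let $(y_n)$ be a normalized
unconditional basis of $[x_n^*]$. Corollary~\ref{shrinking}, applied to $(y_n)$
and $(x_n^*)$, gives $[y_n^*]\cong X$. Thus $(y_n^*)$ is equivalent to a
permutation of $(x_n)$, and so $(y_n)$ is equivalent to a permutation of
$(x_n^*)$. The converse follows by symmetry.
\end{proof}

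For example, the uniqueness theorems of \cite{BCLT} for $c_0(\ell^1)$ and for
$\ell^1(c_0)$ imply each other, and the uniqueness proved for certain $c_0$-sums
in \cite[Theorem~3.4]{CK} passes to their duals.

\section{An operator version of property (u)}\label{propU}

We now turn to spaces that need not have an unconditional decomposition into
finite-dimensional blocks.

\begin{definition}
A pair $E$ is a \emph{dual pair} if $E=X^*$ and $E^\flat=X$ for a Banach space
$X$. It is a \emph{lattice pair} if $E$ is an order continuous Banach lattice
and $E^\flat=\uo{E}$. Pairs of either kind are called \emph{admissible}.
\end{definition}

Let $Y$ be an order continuous Banach lattice with separable dual. Being
separable and order complete, $Y^*$ is order continuous
(\cite[Proposition~1.a.7]{LT2}). By Theorem~\ref{glx}, the dual pair $Y^*$ is
then also a lattice pair. We regard every lattice pair $E$ as a K\"othe function
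space. By Theorem~\ref{glx}, $E^\flat$ is a closed ideal of $E^*$ with order
continuous norm.

\begin{lemma}\label{partition}
Let $E$ be a lattice pair and let $(w_i)$ be a sequence in $E^*$. There is a
partition $(\Omega_k)$ of $\Omega$ into sets of finite measure such that
$\chi_{\Omega_k}\in E^\flat$ and every $w_i$ is bounded on every $\Omega_k$.
Moreover, $E^\flat$ is separable and $1$-norming.
\end{lemma}

\begin{proof}
Since $E^\flat$ is an ideal that separates points of $E$, every set of positive
measure contains a set $\Delta$ of finite positive measure with
$\chi_\Delta\in E^\flat$. By exhaustion, $\Omega$ has a countable partition into
such sets. Intersect them with the sets $\{n-1\le h<n\}$, where
$h=\sum_i2^{-i}\abs{w_i}/(1+\norm{w_i})$. This gives $(\Omega_k)$.

The functions $w_1\chi_{\Omega_1\cup\dots\cup\Omega_k}$ lie in $E^\flat$ and
converge weak$^*$ to $w_1$. As $w_1$ is arbitrary, $E^\flat$ is $1$-norming.
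Since $E$ is separable, so is the measure algebra of each $\Omega_k$. By order
continuity of $E^\flat$, the map $\Delta\mapsto\chi_\Delta$ is continuous from
these algebras into $E^\flat$, and its values span a dense subspace. Thus
$E^\flat$ is separable.
\end{proof}

\begin{lemma}\label{weak}
Let $E$ be admissible and let $\sum\phi_k$ be a wuC series in $E^\flat$. If its
$\sigma(E^*,E)$-sum $\phi$ belongs to $E^\flat$, then the series converges
weakly to $\phi$.
\end{lemma}

\begin{proof}
This is clear for a dual pair. Let $E$ be a lattice pair and let
$\xi\in(E^\flat)^*$. As $E^\flat$ is order continuous, $\xi$ is integration
against a measurable function $f$. Partition $\Omega$ into sets $\Delta_n$ of
finite measure on which $f$ is bounded, and put $f_n=f\chi_{\Delta_n}\in E$.
Since $E^\flat$ is $1$-norming, $\norm{\sum_{n\le N}t_nf_n}\le\norm\xi$ whenever
$\abs{t_n}\le1$. Hence $R\psi=(\psi(f_n))_n$ defines an operator
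$R:E^*\to\ell^1$. The wuC series $\sum R\phi_k$ converges in the norm of
$\ell^1$, and its coordinatewise sum is $R\phi$. For $\psi\in E^\flat$, the
coordinates of $R\psi$ add up to $\xi(\psi)$. Therefore,
$\sum_k\xi(\phi_k)=\xi(\phi)$.
\end{proof}

For admissible pairs $E$ and $F$, let $\cU(E,F)$ be the space of operators $S$
for which there are finite rank operators $S_k\in\cC(E,F)$ such that
$Se=\sum_kS_ke$ unconditionally for every $e\in E$. The series $\sum S_k$ is
then wuC, by the Uniform Boundedness Principle. Since $F^\flat$ separates
points, a finite rank operator $R$ belongs to $\cC(E,F)$ iff
$R^*F^*\subset E^\flat$. Consequently,
\begin{equation}\label{ideal}
MSC\in\cU\quad\text{whenever $S\in\cU$, $C\in\cC$ and $M$ is any operator.}
\end{equation}
Put $\cI=\cU\cap\cC$. This class is stable under composition with members of
$\cC$ on either side.

\begin{definition}
An admissible pair $E$ has \emph{property} (U) if for every separable subspace
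$W$ of $E^*$ there is $A\in\cI(E)$ such that $(I-A)^*W\subset E^\flat$. A Banach
space $X$ with separable dual has property (U) if the dual pair $X^*$ does.
\end{definition}

If $X$ has (U), then every $w\in X^{**}$ is the weak$^*$ sum of a wuC series in
$X$, namely $(I-A)^*w+\sum_kA_k^*w$, where $A=\sum_kA_k$. This is
Pe\l czy\'nski's property (u).

The following factorization adapts a construction of Pe\l czy\'nski and
Wojtaszczyk \cite{PW}.

\begin{lemma}\label{factor}
Let $E$ and $F$ be admissible and let $S\in\cI(E,F)$. There are a space $G$ with
a $1$-UFDD and operators $\rho\in\cC(E,G)$ and $\sigma\in\cC(G,F)$ such that
$S=\sigma\rho$.
\end{lemma}

\begin{proof}
Write $S=\sum S_k$ as in the definition of $\cU$, and let $(\phi_i)$ be dense in
$F^\flat$. By Lemma~\ref{weak}, each series $\sum_kS_k^*\phi_i$ converges
weakly. By (M), we may assume that $\norm{S_k^*\phi_i}\le4^{-k}$ for $i<k$. Let
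$G$ be the completion of the finitely nonzero sequences $g=(g_k)$, with
$g_k\in S_kE$, under the norm
\[\norm g=\max_{\ep_k=\pm1}\Big\|\sum_k\ep_kg_k\Big\|
+\sup_{i<k}2^k\abs{\phi_i(g_k)}.\]
The coordinates form a $1$-UFDD. Put $\sigma g=\sum_kg_k$. For $k>i$, the
functional $g\mapsto\phi_i(g_k)$ has norm at most $2^{-k}$. Thus
$\sigma^*\phi_i\in G^\flat$ for all $i$, and $\sigma\in\cC(G,F)$.

Put $\rho e=(S_ke)_k$. Since $\sum S_ke$ converges unconditionally and
$2^k\abs{\phi_i(S_ke)}\le2^{-k}\norm e$ for $i<k$, this defines an operator from
$E$ into $G$. Its adjoint maps the functionals on the $k$th block into
$S_k^*F^*\subset E^\flat$. Hence $\rho\in\cC(E,G)$.
\end{proof}

Let $\cR(E,F)$ be the set of operators of the form $C+\sigma H\rho$, where $G$
has a $1$-UFDD, $H\in\cL(G)$, and the operators $C:E\to F$, $\rho:E\to G$ and
$\sigma:G\to F$ belong to $\cC$. Taking direct sums of the spaces $G$, we see
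that $\cR(E,F)$ is a linear space. In the same way, Lemma~\ref{factor} shows
that
\begin{equation}\label{sandwich}
S_2MS_1\in\cR\quad\text{whenever $S_1,S_2\in\cI$ and $M$ is any operator.}
\end{equation}

\begin{lemma}\label{regular}
Let $V:E\to F$ be an isomorphism such that $V\in\cR(E,F)$ and
$V^{-1}\in\cR(F,E)$. Then $E$ and $F$ are isomorphic as pairs.
\end{lemma}

\begin{proof}
Write $V=C_1+\sigma_1H_1\rho_1$ and $V^{-1}=C_2+\sigma_2H_2\rho_2$ with a common
space $G$. Let $\cA$ be the countable ring generated by those products of the
operators $C_i,\sigma_i,H_i,\rho_i$ that act from $G$ to $G$. Take $(\Lambda_n)$
from Lemma~\ref{weights}. Its conclusions also hold for $2\times2$ matrices over
$\cA$ if $\Lambda_n$ is applied entrywise. The operators
\[V_n=C_1+\sigma_1\Lambda_n(H_1)\rho_1,\qquad
V_n'=C_2+\sigma_2\Lambda_n(H_2)\rho_2\]
belong to $\cC$. We claim that $\norm{(V_n'V_n-I)^3}\to0$.

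Put
\[\sigma=\begin{pmatrix}C_2\sigma_1&\sigma_2\end{pmatrix},\quad
H=\begin{pmatrix}H_1&0\\H_2\rho_2\sigma_1H_1&H_2\end{pmatrix},\quad
\rho=\begin{pmatrix}\rho_1\\\rho_2C_1\end{pmatrix}.\]
The identity $V^{-1}V=I$ reads $C_2C_1+\sigma H\rho=I$. Since
$\rho_2\sigma_1\in\cC(G)$, we have
\[\Lambda_n(H_2)\rho_2\sigma_1\Lambda_n(H_1)
=\Lambda_n(H_2\rho_2\sigma_1H_1)+o(1),\]
where $o(1)$ denotes a norm null sequence. Therefore, with the bounded sequence
$D_n=\Lambda_n(H)-H$,
\[V_n'V_n=C_2C_1+\sigma\Lambda_n(H)\rho+o(1)=I+\sigma D_n\rho+o(1).\]
Both $\Gamma=\rho\sigma$ and $\Gamma H\Gamma=\rho(I-C_2C_1)\sigma$ have their
entries in $\cA\cap\cC(G)$. Thus
\[\Gamma\Lambda_n(H)\Gamma=\Lambda_n(\Gamma H\Gamma)+o(1)
=\Gamma H\Gamma+o(1),\]
that is, $\Gamma D_n\Gamma\to0$. It follows that
\[(\sigma D_n\rho)^3=\sigma D_n(\Gamma D_n\Gamma)D_n\rho\to0,\]
which proves the claim.

For large $n$, the series $\sum_{j\ge0}(I-V_n'V_n)^j$ therefore converges in
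$\cC(E)$ to the inverse of $V_n'V_n$. By symmetry, $V_nV_n'$ is invertible for
large $n$ as well. Hence $V_n$ is invertible, and
$V_n^{-1}=(V_n'V_n)^{-1}V_n'\in\cC(F,E)$.
\end{proof}

For lattice pairs, property (U) is inherited through arbitrary isomorphisms.

\begin{proposition}\label{transfer}
Let $E$ be an admissible pair with property {\rm(U)} and let $F$ be a lattice
pair. If $E\cong F$, then $F$ has property {\rm(U)}.
\end{proposition}

\begin{proof}
Identify $E$ with $F$ by an isomorphism, so that $E^\flat$ and $F^\flat$ are two
subspaces of $F^*$. Let $W$ be a separable subspace of $F^*$. We may assume that
it contains $E^\flat$ and $F^\flat$. Let $(w_i)$ be dense in $W$.
Lemma~\ref{partition} gives a partition $(\Omega_k)$ with
$\chi_{\Omega_k}W\subset F^\flat$ for all $k$. Choose $A=\sum_kA_k\in\cI(E)$
such that $J=I-A$ satisfies $J^*W\subset E^\flat$.

Each series $\sum_kJ^*(\chi_{\Omega_k}w_i)$ is wuC in $E^\flat$ and has weak$^*$
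sum $J^*w_i\in E^\flat$. By Lemma~\ref{weak} and (M), there are functions
$d_n\ge0$, each supported on finitely many of the $\Omega_k$, such that
$\sum_nd_n=1$, at most two of the $d_n$ are nonzero at any point, and
\begin{equation}\label{small}
\norm{J^*(d_nw_i)}\le4^{-n}\quad\text{for }i<n.
\end{equation}
Let $D_n$, $D_n'$ and $Q_N$ denote multiplication by $d_n$, by the indicator of
$\{d_n>0\}$, and by the indicator of $\bigcup_{n\ge N}\{d_n>0\}$, respectively.
By order continuity, $Q_N\to0$ pointwise on $F$. For all signs, finite sums
satisfy $\norm{\sum\ep_nD_n}\le1$ and $\norm{\sum\ep_nD_n'}\le2$. Averaging over
the signs, we obtain
\[\Big\|\sum_{n=N}^{N'}D_nHD_n'f\Big\|\le2\norm{Q_NH}\,\norm{Q_Nf}
\quad\text{for }H\in\cL(F),\ f\in F.\]
So $\Theta(H)=\sum_nD_nHD_n'$ converges pointwise,
$\norm{\Theta(H)}\le2\norm H$, and the series converges in norm if $H$ has
finite rank. Also, $\Theta(I)=I$.

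Put $B=\Theta(A)$. Then $I-B=\Theta(J)$, and
\[(I-B)^*w_i=\sum_n\chi_{\{d_n>0\}}J^*(d_nw_i).\]
The terms of this series lie in $F^\flat$, and it converges in norm by
\eqref{small}. Thus $(I-B)^*W\subset F^\flat$. As $F^\flat\subset W$, this also
shows that $B\in\cC(F)$.

It remains to check that $B\in\cU(F)$. We have $Bf=\sum_k\Theta(A_k)f$
unconditionally for every $f\in F$. Indeed, this is clear when $f$ is supported
on finitely many sets of the partition, such functions are dense, and
$\sum_k\Theta(A_k)$ is wuC. Each $D_nA_kD_n'$ is a finite rank operator in
$\cC(F)$, because $A_k^*F^*\subset E^\flat\subset W$. Grouping the terms of the
norm convergent series for $\Theta(A_k)$, we can write
$\Theta(A_k)=\sum_{j\ge1}B_{k,j}$ with finite rank operators $B_{k,j}\in\cC(F)$
such that $\sum_{j\ge2}\norm{B_{k,j}}\le2^{-k}$. Then $Bf=\sum_{k,j}B_{k,j}f$
unconditionally for every $f$.
\end{proof}

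We can now prove the main result.

\begin{theorem}\label{main}
Let $E$ and $F$ be admissible pairs that are isomorphic as Banach spaces.
Suppose that $E$ has property {\rm(U)}, and that $F$ has property {\rm(U)} or is
a lattice pair. Then $E$ and $F$ are isomorphic as pairs. In particular,
$E^\flat\cong F^\flat$.
\end{theorem}

\begin{proof}
By Proposition~\ref{transfer}, $F$ has (U) in either case. Let $T:E\to F$ be an
isomorphism with inverse $S$. Apply (U) to the separable spaces $T^*F^\flat$ and
$S^*E^\flat$. We obtain $A\in\cI(E)$ and $B\in\cI(F)$ such that, with $J=I-A$
and $L=I-B$,
\[TJ\in\cC(E,F)\quad\text{and}\quad SL\in\cC(F,E).\]
We will correct $T$ by an exponential factor so that Lemma~\ref{regular}
applies.

Put $C=JSL\in\cC(F,E)$. Then $TC=(TJ)(SL)$ and $CTJ$ belong to $\cC$. Direct
computation gives
\[I-TC=B+TA(SL),\qquad I-CTJ=A(I+J)+JSB(TJ).\]
The right-hand sides are in $\cU$ by \eqref{ideal}. Hence
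\[I-TC\in\cI(F)\quad\text{and}\quad I-CTJ\in\cI(E).\]
Since $A$ commutes with $J$, we also have $K:=TAC=(TJ)A(SL)\in\cI(F)$.

Let $N=CTA\in\cL(E)$, and write $e^{\pm z}=1\pm z+z^2h_\pm(z)$ with $h_\pm$
entire. As $Ah_\pm(CTA)=h_\pm(ACT)A$, we have
\[e^{\pm N}=I\pm CTA+CKM_\pm A,\quad\text{where }M_\pm=Th_\pm(ACT).\]
Consider the isomorphism $V=Te^{-N}$. From $T=TJ+TA$ we get
\[V=TJ+(I-TC)TA+(TCK)M_-A.\]
The first term is in $\cC$, and the other two are in $\cR$ by \eqref{sandwich}.
Next, $CTAS=C-CTJS$, so that
\[V^{-1}=e^NS=C+(I-CTJ)S+CKM_+AS.\]
Substituting $S=SL+SB$ yields
\begin{align*}
V^{-1}={}&C+(I-CTJ)(SL)\\
&+(I-CTJ)SB+(CK)M_+(ASL)+(CK)(M_+AS)B.
\end{align*}
The terms in the first line are in $\cC$. Those in the second line are in $\cR$
by \eqref{sandwich}, because $I-CTJ$, $B$, $CK$ and $ASL$ belong to $\cI$. Thus
$V$ and $V^{-1}$ are in $\cR$, and Lemma~\ref{regular} completes the proof.
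\end{proof}

\section{Uniqueness of uo-duals and preduals}\label{applications}

In this section, we apply Theorem~\ref{main} first to function spaces and then
to subspaces of spaces with unconditional bases.

\begin{definition}
A K\"othe function space $E$ \emph{admits averaging} if every countable
partition of $\Omega$ into sets of finite measure has a countable refinement
$(\Delta_j)$, modulo null sets, for which the operator
\[Af=\sum_j\Big(\frac1{\mu(\Delta_j)}\int_{\Delta_j}f\,d\mu\Big)\chi_{\Delta_j}\]
is bounded on $E$.
\end{definition}

\begin{example}\label{averaging}
Sequence spaces admit averaging, by refinement into singletons. So do separable
rearrangement invariant spaces on $[0,1]$ or $[0,\infty)$, on which all
averaging operators are contractions (\cite[Theorem~2.a.4]{LT2}). So does every
K\"othe function space on $\mathbb R^n$ on which the dyadic maximal operator $M$
is bounded. To see this, split each set $\Delta$ of the partition into the sets
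$Q\cap\Delta$, where $Q$ runs through the maximal dyadic cubes with
$\mu(Q\cap\Delta)>\mu(Q)/2$. Then $\abs{Af}\le2Mf$.
\end{example}

\begin{theorem}\label{uo-inv}
Let $E$ and $F$ be separable order continuous Banach lattices whose uo-duals
separate points. Suppose that $E$ is a K\"othe function space that admits
averaging. If $E\cong F$, then there is an isomorphism $V:E\to F$ such that
$V^*(\uo{F})=\uo{E}$. In particular, $\uo{E}\cong\uo{F}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that the lattice pair $E$ has (U).
Let $W$ be a separable subspace of $E^*$, which we may assume to contain
$E^\flat$. Let $(w_i)$ be dense in $W$ and take $(\Omega_k)$ from
Lemma~\ref{partition}, discarding null sets. Split $\Omega_k$ into finitely many
sets on each of which $w_1,\dots,w_k$ oscillate by at most
$2^{-k}/\norm{\chi_{\Omega_k}}_{E^*}$. Refine the resulting partition to a
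partition $(\Delta_j)$ whose averaging operator $A$ is bounded on $E$.

The series defining $Af$ converges unconditionally by order continuity, and
$\chi_{\Delta_j}\in E^\flat$ for all $j$. Thus $A\in\cU(E)$. The adjoint $A^*$
is the same averaging operator on $E^*$. So $(w_i-A^*w_i)\chi_{\Omega_k}$ is
bounded, and hence lies in $E^\flat$, and its norm is at most $2^{-k}$ for
$k\ge i$. Summing over $k$, we get $(I-A)^*w_i\in E^\flat$. Therefore
$(I-A)^*W\subset E^\flat$, which also gives $A\in\cC(E)$.
\end{proof}

\begin{corollary}\label{oc-predual}
Let $Y$ be an order continuous K\"othe function space that admits averaging and
has separable dual. Then every order continuous Banach lattice $Z$ with
$Z^*\cong Y^*$ is isomorphic to $Y$.
\end{corollary}

\begin{proof}
The separable lattices $Y^*$ and $Z^*$ are order continuous, and their uo-duals
are $Y$ and $Z$. Taking adjoints shows that $Y^*$ admits averaging. Apply
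Theorem~\ref{uo-inv}.
\end{proof}

The next proposition is essentially known. The argument goes back to Feder
\cite{F}; see \cite{CoK} for related results. We include the short proof.

\begin{proposition}\label{feder}
Let $X$ be a closed subspace of a space $Z$ with an unconditional basis. If
$X^*$ is separable and has the approximation property, then $X$ has property
{\rm(U)}.
\end{proposition}

\begin{proof}
By Grothendieck's Theorem (\cite[Theorem~1.e.15]{LT1}), $X^*$ has the metric
approximation property. By local reflexivity (see \cite{JRZ}), there are then
finite rank operators $R_n$ on $X$ with $R_n^*\to I$ pointwise on $X^*$. Let
$(P_n)$ be the basis projections of $Z$. For $z^*\in Z^*$, the functionals
$(P_n^*z^*)|_X$ are the partial sums of a wuC series in $X^*$, so they converge
in norm to $z^*|_X$. Thus the finite rank operators $K_n=P_n|_X-R_n:X\to Z$
satisfy $K_n^*\to0$ pointwise. Regard them as continuous functions on
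$B_{X^{**}}\times B_{Z^*}$, with the weak$^*$ topologies, as in \cite{K}.
Dominated convergence shows that $(K_n)$ is weakly null.

Put $R_0=0$ and $K_0=0$, and apply (M) to $\sum(K_n-K_{n-1})$. Let $\sum A_k$ be
the corresponding convex blocking of $\sum(R_n-R_{n-1})$. It differs from a
convex blocking of the basis expansion by an absolutely convergent series of
operators with sum $0$. Hence $x=\sum_kA_kx$ unconditionally for all $x\in X$.
For $x^*\in X^*$, the series $\sum_kA_k^*x^*$ is wuC, so it converges
unconditionally to $x^*$. Therefore $I\in\cI(X^*)$, and (U) holds with $A=I$.
\end{proof}

\begin{theorem}\label{subspaces}
Let $X$ embed into a space with an unconditional basis, and suppose that $X^*$
is separable and has the approximation property. Let $Y$ be a Banach space that
embeds into a space with an unconditional basis or is an order continuous Banach
lattice. If $X^*\cong Y^*$, then $X\cong Y$.
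\end{theorem}

\begin{proof}
By Proposition~\ref{feder}, the dual pair $X^*$ has (U), and the dual pair $Y^*$
has (U) or is a lattice pair. Apply Theorem~\ref{main}.
\end{proof}

For $X=c_0$, this recovers the result of Rosenthal quoted in the Introduction.
Johnson, Rosenthal and Zippin \cite{JRZ} proved that a space has a shrinking
basis if its dual has a basis. Theorem~\ref{subspaces} gives an unconditional
counterpart.

\begin{corollary}
Let $Y$ embed into a space with an unconditional basis or be an order continuous
Banach lattice. If $Y^*$ has an unconditional basis, then $Y$ has a shrinking
unconditional basis.
\end{corollary}

\begin{proof}
The separable dual $Y^*$ does not contain $c_0$, so its basis is boundedly
complete (\cite[Theorem~1.c.10]{LT1}). Thus $Y^*\cong X^*$ for a space $X$ with
a shrinking unconditional basis, and $Y\cong X$ by Theorem~\ref{subspaces}.
\end{proof}

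\begin{example}
Some assumption on $Y$ is needed in Theorem~\ref{subspaces}, as $X=c_0$ and
$Y=C([0,\omega^\omega])$ show. The approximation property is needed as well,
even for subspaces of $c_0$. This can be seen from a construction of Johnson and
Schechtman (see \cite{JO}). Let $R$ be a closed subspace of $c_0$ without the
approximation property (\cite[Section~2.d]{LT1}), and let $(R_n)$ be increasing
finite-dimensional subspaces with dense union in $R$. Let $X$ be the space of
convergent sequences $(x_n)$ with $x_n\in R_n$, under the supremum norm, and let
$X_0$ be its subspace of null sequences. Then $X/X_0=R$. The elements of
$X_0^*=(\sum R_n^*)_{\ell^1}$ act naturally on $X$, so
$X^*\cong X_0^*\oplus R^*$. Thus $X$ and $Y=X_0\oplus R$ have isomorphic duals,
and both embed into $c_0$. The finite rank contractions
$(x_n)\mapsto(x_1,\dots,x_k,x_k,\dots)$ show that $X$ has the approximation
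property. Since $Y$ does not, $X\not\cong Y$.
\end{example}

For the classical lattices, separability of the dual in
Corollary~\ref{oc-predual} is also necessary.

\begin{theorem}\label{iff}
Let $Y$ be a separable order continuous Banach lattice that is atomic or is a
rearrangement invariant space on $[0,1]$. The following statements are
equivalent.
\begin{enumerate}
\item Every order continuous Banach lattice $Z$ with $Z^*\cong Y^*$ is
isomorphic to $Y$.
\item $Y^*$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{oc-predual} and Example~\ref{averaging} give
(2)$\implies$(1). Suppose that (1) holds and (2) fails. If $Y^*$ were order
continuous, it would equal $\uo{Y}$ and be separable by Lemma~\ref{partition}.
So it is not, and it contains $\ell^\infty$ (\cite[Proposition~1.a.7]{LT2}).
Since $\ell^\infty$ is injective and
$\ell^\infty\cong\ell^\infty\oplus\ell^\infty\cong L^\infty$, we get
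$Y^*\cong(Y\oplus L^1)^*$. By (1), there is an isomorphic embedding
$T:L^1\to Y$. This is impossible if $Y$ is atomic
(\cite[Proposition~1.d.1]{LT1}). Also, $Y\ne L^1$, since $Z=\ell^1$ would then
violate (1).

So $Y$ is a rearrangement invariant space other than $L^1$. Its unit ball is
uniformly integrable, and hence $T$ is weakly compact as an operator into $L^1$.
By the Dunford-Pettis property of $L^1$, $T$ maps weakly null sequences to
sequences that tend to $0$ in measure. Fix $\ep>0$. We construct inductively a
sequence $(h_n)$ with the same joint distribution as the nonconstant normalized
Haar functions in $L^1$. Given $h_1,\dots,h_{n-1}$, use order continuity to
choose $\delta_n>0$ such that $\norm{\chi_\Delta Th_m}\le2^{-n}\ep$ whenever
$m<n$ and $\mu(\Delta)\le\delta_n$. Take for $h_n$ a sufficiently late member of
a normalized Rademacher sequence on the prescribed support, so that
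$\Delta_n=\{\abs{Th_n}>2^{-n}\ep\}$ has measure at most $\delta_n$. The
functions
\[g_n=\chi_{\Delta_n\setminus\bigcup_{l>n}\Delta_l}\,Th_n\]
are disjoint, and $\norm{Th_n-g_n}\le2^{-n}\ep(1+\norm{\chi_{[0,1]}})$. For
small $\ep$, the basic sequence $(Th_n)$ is equivalent to $(g_n)$ and so is
unconditional. This contradicts the conditionality of the Haar system in $L^1$.
\end{proof}

We close with the Orlicz spaces that motivated \cite{GLX}. Let $\Phi$ be a
finite-valued Orlicz function with $\lim_{t\to\infty}\Phi(t)/t=\infty$, and let
$\Psi$ be its conjugate. The Orlicz heart $H^\Psi$ on $[0,1]$ is a separable
order continuous rearrangement invariant space with dual $L^\Phi$. By
Theorem~\ref{glx}, it is always the only order continuous predual of $L^\Phi$ in
the lattice sense. Since $L^\Phi$ is separable exactly when $\Phi$ satisfies the
$\Delta_2$-condition at infinity, Theorem~\ref{iff} settles the linear question.

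\begin{corollary}
Up to isomorphism, $H^\Psi$ is the only order continuous Banach lattice whose
dual is isomorphic to $L^\Phi$ iff $\Phi$ satisfies the $\Delta_2$-condition at
infinity.
\end{corollary}

We do not know whether the averaging hypothesis can be removed from
Theorem~\ref{uo-inv} and Corollary~\ref{oc-predual}. By Theorem~\ref{main}, a
separable space with two non-isomorphic order continuous preduals could have no
predual with property (U).

\begin{thebibliography}{99}

\bibitem{BP}
C.~Bessaga, A.~Pe\l czy\'nski, Spaces of continuous functions (IV),
\emph{Studia Math.} 19, 1960, 53--62.

\bibitem{BCLT}
J.~Bourgain, P.G.~Casazza, J.~Lindenstrauss, L.~Tzafriri, Banach spaces with a
unique unconditional basis, up to permutation, \emph{Mem.\ Amer.\ Math.\ Soc.}
54(322), 1985.

\bibitem{CK}
P.G.~Casazza, N.J.~Kalton, Uniqueness of unconditional bases in $c_0$-products,
\emph{Studia Math.} 133, 1999, 275--294.

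\bibitem{CoK}
S.R.~Cowell, N.J.~Kalton, Asymptotic unconditionality, \emph{Q.\ J.\ Math.} 61,
2010, 217--240.

\bibitem{F}
M.~Feder, On subspaces of spaces with an unconditional basis and spaces of
operators, \emph{Illinois J.\ Math.} 24, 1980, 196--205.

\bibitem{GLX}
N.~Gao, D.H.~Leung, F.~Xanthos, Duality for unbounded order convergence and
applications, \emph{Positivity} 22, 2018, 711--725.

\bibitem{JO}
W.B.~Johnson, T.~Oikhberg, Separable lifting property and extensions of local
reflexivity, \emph{Illinois J.\ Math.} 45, 2001, 123--137.

\bibitem{JRZ}
W.B.~Johnson, H.P.~Rosenthal, M.~Zippin, On bases, finite dimensional
decompositions and weaker structures in Banach spaces, \emph{Israel J.\ Math.}
9, 1971, 488--506.

\bibitem{JZ}
W.B.~Johnson, M.~Zippin, On subspaces of quotients of $(\sum G_n)_{\ell_p}$ and
$(\sum G_n)_{c_0}$, \emph{Israel J.\ Math.} 13, 1972, 311--316.

\bibitem{K}
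N.J.~Kalton, Spaces of compact operators, \emph{Math.\ Ann.} 208, 1974,
267--278.

\bibitem{LT1}
J.~Lindenstrauss, L.~Tzafriri, \emph{Classical Banach Spaces I},
Springer-Verlag, Berlin, 1977.

\bibitem{LT2}
J.~Lindenstrauss, L.~Tzafriri, \emph{Classical Banach Spaces II},
Springer-Verlag, Berlin, 1979.

\bibitem{PW}
A.~Pe\l czy\'nski, P.~Wojtaszczyk, Banach spaces with finite dimensional
expansions of identity and universal bases of finite dimensional subspaces,
\emph{Studia Math.} 40, 1971, 91--108.

\bibitem{R}
H.P.~Rosenthal, A characterization of $c_0$ and some remarks concerning the
Grothendieck property. In: \emph{Texas Functional Analysis Seminar 1982--1983},
Longhorn Notes, University of Texas, Austin, 1983, 95--108.

\end{thebibliography}
\end{document}
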